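# The Closing of the Correlation Hole in Open Chaotic Systems: A Sharp Threshold for Photodissociation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coupling to the continuum at which the correlation hole of a chaotic quantum system disappears. For a leaky random-matrix evolution of any dimension $N\ge2$ and with any transmission coefficients $T_c$, the mean survival probability never recovers if and only if $\sum_cT_c\ge (N-1)/(N-1+2/\beta)$, where $\beta=1,2$ is the symmetry index. In the universal limit that describes photodissociation the threshold is $\sum_cT_c=1$. At the same value the yields in all pairs of adjacent energy windows become positively correlated. We also bound the coupling at which the spectral autocorrelation function becomes positive everywhere, and find it exactly for many weak channels.

---

The spectra of classically chaotic systems are expected to follow random matrix theory [1]. In molecular spectroscopy, where the levels can seldom all be resolved, a standard test of this behavior is the correlation hole [2]. The survival probability of the state prepared by a light pulse first drops, and then recovers on the scale of the Heisenberg time because the levels repel. Its Fourier transform, the spectral autocorrelation function $g(\omega)$, has a corresponding negative dip. For bound systems both quantities were calculated in Ref. [3].

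Above the dissociation threshold the levels acquire widths. Alhassid and Fyodorov [4] treated isolated resonances and concluded that the hole fades gradually as channels open. The most complete result is their supersymmetry formula [5], an integral of the Verbaarschot–Weidenmüller–Zirnbauer type [6] that holds at arbitrary coupling. Later work addressed direct decay [7,8], the hole in scattering cross sections [9], and semiclassical expansions [10,11]; see Ref. [12] for a review of the scattering theory.

The short-time expansions of Refs. [8,10,11] begin with $(2/\beta)(1+\tau)e^{-\kappa\tau}$, where $\kappa=\sum_cT_c$ and $\tau$ is time in Heisenberg units. Their initial slope changes sign at $\kappa=1$, but they cannot exclude a recovery at later times. To our knowledge, no condition for the disappearance of the hole at arbitrary coupling has been proved.

Here we give a necessary and sufficient condition. It involves the channels only through $\kappa$, although the survival probability depends on every $T_c$ separately. We prove it first at finite $N$, with no restriction on the number or strength of the channels [Eq. (18)]. We then prove it for the correlator of Ref. [5] [Eq. (23)], which we recover as a limit. The last part concerns the sign of $g(\omega)$ [Eqs. (26) and (30)].

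We describe one step of the open evolution by $UR$ [13]. The matrix $U$ is drawn from the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble of dimension $N\ge2$, and $R=\mathrm{diag}(\sqrt{1-T_c})$ with $c=0,\dots,N-1$ and $0\le T_c\le1$. As in Ref. [4], the prepared state $|0\rangle$ has no overlap with the channels, so $T_0=0$. Define

$$
P_n=\overline{|\langle0|(UR)^n|0\rangle|^2},\qquad \kappa=\sum_cT_c,\qquad p=\prod_c(1-T_c). \tag{1}
$$

There is a correlation hole if $P_{n+1}>P_n$ for some $n\ge1$. We use the abbreviations

$$
\alpha=\frac2\beta,\qquad \tilde N=N+\alpha-1,\qquad \delta=\frac{\alpha}{\tilde N},\qquad \kappa_N=1-\delta=\frac{N-1}{\tilde N}. \tag{2}
$$

The proof uses the integration variables $0<\mu<1$ and $\lambda_1,\dots,\lambda_\alpha>0$ of Ref. [6]. Put $x_0=-\mu$, $q_0=-1$, and $x_j=\lambda_j$, $q_j=1/\alpha$ for $j\ge1$. For a function $f$ write $[f]=\sum_kq_kf(x_k)$, and let

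$$
\tau=[x],\qquad \Pi(t)=(1-t\mu)\prod_j(1+t\lambda_j)^{-1/\alpha}, \tag{3}
$$

$$
dm=\frac{\mu|\lambda_1-\lambda_2|\,d\mu\,d\lambda_1d\lambda_2}{2\sqrt{\lambda_1\lambda_2}\,(\mu+\lambda_1)^2(\mu+\lambda_2)^2}\quad(\beta=1),\qquad
dm=\frac{d\mu\,d\lambda_1}{(\mu+\lambda_1)^2}\quad(\beta=2). \tag{4}
$$

These measures are scale invariant. With $\mu=b\tau$ and $\lambda_j=a_j\tau$,

$$
dm=\alpha\,d\nu(a,b)\,\frac{d\tau}{\tau},\qquad b\tau<1, \tag{5}
$$

where $\nu$ is a probability measure on the simplex $b+\alpha^{-1}\sum_ja_j=1$. For $\beta=2$, $d\nu=db$. For $\beta=1$ the normalization is checked on the section $\mu=1$, where $\lambda_j=\tan^2\theta_j$ gives the mass $2\iint_{[0,\pi/2]^2}|\sin^2\theta_1-\sin^2\theta_2|\,d\theta_1d\theta_2=2$.

We shall need

$$
A=\Big[\frac{x}{1+tx}\Big],\qquad B=\Big[\frac{x}{(1+tx)^2}\Big],\qquad D=\Big[\frac{x^2}{(1+tx)^2}\Big], \tag{6}
$$

which obey $A=B+tD$. The divergence with respect to $m$ of a vector field with components $v(x_k)$ is

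$$
\operatorname{div}v=\alpha\sum_{k,l}q_kq_l\frac{v(x_k)-v(x_l)}{x_k-x_l}+(\alpha-1)\Big[v'-\frac vx\Big], \tag{7}
$$

with the quotient read as $v'$ for $k=l$. Since $\sum_kq_k=0$, it follows that

$$
\operatorname{div}x=0,\qquad \operatorname{div}(Ax)=B,\qquad \operatorname{div}\frac{x^2}{1+tx}=(\alpha-1)B-\alpha tA^2. \tag{8}
$$

We will integrate such divergences, as in Aomoto's treatment of the Selberg integral [14]. Every field to be integrated has components equal to $x_k$ times a bounded function. For power series this holds coefficient by coefficient. Such fields are bounded in the coordinates $\ln\mu,\ln\lambda_j$, and $m$ is finite on $\tau>\epsilon$. Smooth cutoffs in these coordinates can therefore be removed by dominated convergence, and no flux escapes through $\mu=0$, $\lambda_j=0$ or infinity. Two boundary terms remain. One is the flux through $\mu=1$. The other is the inflow at the origin, which by Eq. (5) is $\alpha$ for a field $x(1+O(\tau))$ and zero for a field $x\,O(\tau)$.

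Our first step is an integral representation at finite $N$. Let $R$ be for now any complex matrix, symmetric if $\beta=1$. By invariance of the ensemble, $W_n=n^{-2}\overline{|\mathrm{tr}(UR)^n|^2}$ is a symmetric homogeneous polynomial of degree $n$ in the eigenvalues $y_c$ of $RR^\dagger$. We claim that for $n\ge1$

$$
W_n=\int dm\,\big(\text{part of degree }n\text{ in }y\text{ of }\boldsymbol\Pi\big),\qquad \boldsymbol\Pi=\Pi(1)^{\alpha-1}\prod_{c=0}^{N-1}\Pi(1-y_c). \tag{9}
$$

Integrals of this kind arise from Zirnbauer's color–flavor transformation [15], and we claim no priority for the representation. We prove it directly, by showing that both sides solve the same differential equations. These are a limiting case of Muirhead's hypergeometric system [16].

Take $R$ diagonal with $\|R\|<1$. Then $W=\sum_nW_n=\overline{|\mathrm{tr}\ln(1-UR)|^2}$. The matrix $Y=(1-UR)^{-1}U$ has zero mean and satisfies $Y=U(1+RY)$. Unitarity of $U$ gives

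$$
Y^\dagger(1-R^\dagger R)Y=1+RY+(RY)^\dagger,\qquad\text{so}\qquad \sum_j(1-y_j)\overline{|Y_{ji}|^2}=1.
$$

The variation of $\mathrm{tr}\ln(1-UR)$ is $-\mathrm{tr}(Y\,dR)$. Hence $\overline{|Y_{ii}|^2}=\partial_iy_i\partial_iW$, where $\partial_i=\partial/\partial y_i$. Now add $\varepsilon$ to $R_{ij}$, and also to $R_{ji}$ if $\beta=1$. At $\varepsilon=0$ the eigenvalues have no first-order shift, and

$$
\partial_\varepsilon\partial_{\bar\varepsilon}y_i=\frac{\alpha y_i}{y_i-y_j},\qquad \partial_\varepsilon\partial_{\bar\varepsilon}y_j=\frac{\alpha y_j}{y_j-y_i},\qquad \partial_\varepsilon\partial_{\bar\varepsilon}W=\alpha^2\overline{|Y_{ji}|^2}.
$$

Therefore, for every $i$,

$$
\mathcal D_iW=1,\qquad \mathcal D_i=(1-y_i)\partial_iy_i\partial_i+\frac1\alpha\sum_{j\ne i}(1-y_j)\frac{y_i\partial_i-y_j\partial_j}{y_i-y_j}. \tag{10}
$$

This system has at most one solution among symmetric power series without constant term. Indeed, the lowest homogeneous part of the difference of two solutions is annihilated by the degree-lowering part of each $\mathcal D_i$. Multiplying by $y_i$ and summing, it is annihilated by

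$$
\sum_i(y_i\partial_i)^2+\frac1\alpha\sum_{i<j}\frac{y_i+y_j}{y_i-y_j}(y_i\partial_i-y_j\partial_j).
$$

This is Sutherland's operator [17]. It is triangular on the monomial symmetric polynomials with exponents $k_1\ge k_2\ge\cdots$, and its diagonal entries $\sum_ik_i^2+\alpha^{-1}\sum_{i<j}(k_i-k_j)$ are positive. So the difference vanishes.

To verify Eq. (10) for the integral, put $t=1-y_i$, $t_j=1-y_j$ and $v=x+y_ix^2/(1+tx)=x(1+x)/(1+tx)$. With $S=\sum_{j\ne i}t_j[v/(1+t_jx)]$, differentiation gives

$$
\frac{\alpha\mathcal D_i\boldsymbol\Pi}{\boldsymbol\Pi}=S+\alpha t(A+y_iD+y_iA^2),\qquad
-v\cdot\nabla\ln\boldsymbol\Pi=S+t(A+y_iD)+(\alpha-1)A.
$$

Using Eq. (8) and $A-y_iB=t(A+y_iD)$, we find

$$
\alpha\,\mathcal D_i\boldsymbol\Pi=-\operatorname{div}(\boldsymbol\Pi v). \tag{11}
$$

The denominator $1-t\mu$ of $v$ cancels against $\boldsymbol\Pi$, and its numerator vanishes at $\mu=1$. Only the inflow $\alpha$ at the origin contributes. Thus $\int dm\,\mathcal D_i\boldsymbol\Pi=1$, which proves Eq. (9).

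We can now calculate the survival probability. For diagonal $R$ we have $R_{00}\,\partial\,\mathrm{tr}(UR)^n/\partial R_{00}=n\langle0|(UR)^n|0\rangle$, so $P_n=(y_0\partial_0)^2W_n$. Set $y_c=z(1-T_c)$, $t=1-z$ and $t_c=t+zT_c$. Equation (9) becomes

$$
\sum_{n\ge1}P_nz^{n-1}=\int dm\,\boldsymbol\Pi\,(A+zD+zA^2). \tag{12}
$$

For $\beta=1$ we regard the factor $\Pi(1)$ as an auxiliary channel with $T=1$, which is not counted in $\kappa$ or $p$. A primed sum runs over the $\tilde N-1$ channels $c\ne0$, including the auxiliary one. In particular $\sum_c'(T_c-\delta)=\kappa-\kappa_N$.

The threshold comes from the vector field

$$
V=x+\frac{zx^2}{1+tx}+\kappa_NzAx. \tag{13}
$$

Let

$$
C_c=\Big[\frac{x}{(1+tx)(1+t_cx)}\Big],\qquad M_c=\Big[\frac{x^2}{(1+tx)^2(1+t_cx)}\Big],
$$

so that $B=C_c+zT_cM_c$. Equation (8) and direct differentiation give

$$
\operatorname{div}V=z(\tilde N-1)\delta B-\alpha ztA^2,
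$$

$$
-V\cdot\nabla\ln\Pi(t_c)=t(A+zD+\kappa_NzA^2)+zT_c(C_c+zM_c+\kappa_NzAC_c).
$$

Summing over all $\tilde N$ factors of $\boldsymbol\Pi$ and using $\tilde N\kappa_N+\alpha=\tilde N$, we obtain

$$
\operatorname{div}(\boldsymbol\Pi V)=-\boldsymbol\Pi\big\{\tilde Nt\,(A+zD+zA^2)+zQ\big\}, \tag{14}
$$

$$
Q={\sum_c}'\big\{(T_c-\delta)C_c+\kappa_NzT_c(M_c+AC_c)\big\}. \tag{15}
$$

The first term in Eq. (14) is $1-z$ times the integrand of Eq. (12), up to the factor $-\tilde N$. Let $\{X\}_n$ denote the coefficient of $z^n$ in $X$. Integration gives $P_1=\delta$ and, for $n\ge1$,

$$
\tilde N(P_n-P_{n+1})=\Big\{\int dm\,\boldsymbol\Pi Q\Big\}_{n-1}+\{\Phi\}_n, \tag{16}
$$

where $\Phi$ is the flux through $\mu=1$. For $\beta=1$ it vanishes, because the auxiliary channel supplies a factor $1-\mu$. For $\beta=2$,

$$
\Phi=\kappa_Nz\int_0^\infty\frac{(\boldsymbol\Pi A)|_{\mu=1}}{(1+\lambda_1)^2}\,d\lambda_1 .
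$$

It remains to find the sign of Eq. (16). Split each bracket into its $\mu$ and $\lambda$ parts, as in $A=A^\mu+A^\lambda$ with $A^\mu=\mu/(1-t\mu)$. Using $M_c^\mu=-A^\mu C_c^\mu$ and $C_c^\lambda=B^\lambda-zT_cM_c^\lambda$, we rewrite Eq. (15) as

$$
Q=(\kappa-\kappa_N)B^\lambda+{\sum_c}'(T_c-\delta)C_c^\mu+z{\sum_c}'T_c\big\{(1-T_c)M_c^\lambda+\kappa_N(A^\lambda C_c+A^\mu C_c^\lambda)\big\}. \tag{17}
$$

Each factor $1-t_c\mu=1-\mu+z(1-T_c)\mu$ has nonnegative Taylor coefficients in $z$. So does every negative power of $1+t_c\lambda_j=1+\lambda_j-z(1-T_c)\lambda_j$. The denominators $1-t\mu$ and $1-t_c\mu$ in Eq. (17) occur at most once in each term and cancel against $\boldsymbol\Pi$. Hence, for $\kappa\ge\kappa_N$, the first and third terms of $\boldsymbol\Pi Q$ have nonnegative coefficients, as does $\Phi$.

In the second term, $\boldsymbol\Pi C_c^\mu$ equals $\prod'_{c'\ne c}(1-t_{c'}\mu)$ times a series with nonnegative coefficients that is the same for all $c$. Its coefficients are therefore ordered in the same way as the $T_c$. Chebyshev's sum inequality gives

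$$
{\sum_c}'(T_c-\delta)\{\boldsymbol\Pi C_c^\mu\}_n\ \ge\ \frac{\kappa-\kappa_N}{\tilde N-1}{\sum_c}'\{\boldsymbol\Pi C_c^\mu\}_n\ \ge\ 0 .
$$

Thus Eq. (16) is nonnegative for $\kappa\ge\kappa_N$. For $n\ge2$ it is strictly positive, because all coefficients of $A^\lambda$ are positive and some $T_c>0$.

For $n=1$ and any $\kappa$, we have $Q|_{z=0}=(\kappa-\kappa_N)B|_{z=0}$ with $B|_{z=0}>0$. Also $\{\Phi\}_1=0$, since $\boldsymbol\Pi A$ contains the factor $(1-\mu)^{N-1}$ at $z=0$. So $P_1-P_2$ has the sign of $\kappa-\kappa_N$. We have proved our main result:

$$
\boxed{\;\begin{aligned}
&P_2>P_1 &&\text{if }\ \kappa<\frac{N-1}{N-1+2/\beta},\\[2pt]
&P_1\ge P_2>P_3>\cdots &&\text{if }\ \kappa\ge\frac{N-1}{N-1+2/\beta}.
\end{aligned}\;} \tag{18}
$$

As a check, the fourth moments of $U$ give directly $P_1-P_2=(\kappa-\kappa_N)/(N^2-1)$ for $\beta=2$ and $P_1-P_2=2(\kappa-\kappa_N)/(N(N+3))$ for $\beta=1$.

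Photodissociation corresponds to $N\to\infty$ with a fixed set of open channels. Put $z=e^{-s/N}$ in Eq. (12). The closed channels then produce a factor $e^{-s\tau}$, and the bound $\Pi(t)\le(1+t\tau)^{-1/\alpha}$ permits dominated convergence. By the continuity theorem for Laplace transforms, $NP_n$ converges weakly, as a function of $\tau=n/N$, to

$$
P(\tau)=\alpha\int_{b\tau<1}d\nu\;\Pi_T\Big(1+\tau+\frac{[x^2]}{\tau}\Big),\qquad \Pi_T=\Pi(1)^{\alpha-1}\prod_c\Pi(T_c). \tag{19}
$$

The function $g(\omega)=2\int_0^\infty P(\tau)\cos(2\pi\omega\tau)\,d\tau$, with $\omega$ in units of the mean level spacing, is exactly the photodissociation correlator in Eqs. (5) and (6) of Ref. [5]. The compact variable used there is $1-2\mu$. The noncompact ones are $1+2\lambda_1$ for $\beta=2$, and $\cosh\theta_{1,2}$ with $\cosh(\theta_1\pm\theta_2)=1+2\lambda_{1,2}$ for $\beta=1$.

The limiting form of the field (13) is $V=x(1+x+\tau)$. It satisfies $\operatorname{div}V=\alpha\tau$ and $V\cdot\nabla\tau=\tau+\tau^2+[x^2]$. Moreover $-V\cdot\nabla\ln\Pi(T)=T\tau+\tau^2h(T)$, where

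$$
h(T)=T\Big\{\frac{b\,(1-(1-T)b)}{1-Tb\tau}+\frac1\alpha\sum_j\frac{a_j(1+(1-T)a_j)}{1+Ta_j\tau}\Big\}\ \ge0 . \tag{20}
$$

Integrating $\operatorname{div}(e^{-s\tau}\Pi_TV)$ and inverting the Laplace transform, we get $P(0^+)=\alpha$ and

$$
w(\tau)\equiv-P'(\tau)=\alpha\big\{(\kappa-1)F(\tau)+\tau G(\tau)\big\}+J(\tau), \tag{21}
$$

$$
F=\int_{b\tau<1}d\nu\,\Pi_T,\qquad G=\int_{b\tau<1}d\nu\,\Pi_T{\sum_c}'h(T_c). \tag{22}
$$

The term $J$ is the flux through $\mu=1$. It equals $p\,\tau^{-1}\prod_c(1+T_c(\tau-1))^{-1}$ for $\beta=2$ and $\tau>1$, and vanishes otherwise.

The functions $F$, $G$ and $J$ are nonnegative, $G>0$ for $\kappa>0$, and $F=1+O(\tau)$. Hence, in both symmetry classes,

$$
\begin{aligned}
&P(\tau)\ \text{is strictly decreasing on }\tau>0 &&\text{if }\kappa\ge1,\\
&P(\tau)=\alpha+\alpha(1-\kappa)\tau+O(\tau^2)\ \text{initially rises} &&\text{if }\kappa<1 .
\end{aligned} \tag{23}
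$$

The same threshold can be read from the spectrum. Normalize the cross section to unit mean and call its integral over an energy window the yield. For a window of $L$ mean spacings the variance of the yield is

$$
\Sigma^2(L)=2L\int_0^\infty P(u/L)\Big(\frac{\sin\pi u}{\pi u}\Big)^2du. \tag{24}
$$

The covariance of the yields in two adjacent windows is $\tfrac12\{\Sigma^2(L_1+L_2)-\Sigma^2(L_1)-\Sigma^2(L_2)\}$. For $\kappa\ge1$, Eq. (23) makes $\Sigma^2(L)/L$ strictly increasing, so this covariance is positive for all $L_1,L_2$. For $\kappa<1$, Eqs. (23) and (24) give $\Sigma^2(L)=\alpha L+\alpha(1-\kappa)\pi^{-2}\ln L+O(1)$. Two long adjacent windows of length $L$ then have covariance $-\alpha(1-\kappa)(2\pi^2)^{-1}\ln L+O(1)$. Adjacent yields are thus always positively correlated if and only if $\kappa\ge1$.

We next ask when $g(\omega)$ itself is positive. Let $\kappa>0$ and $\Omega=2\pi\omega>0$. Since $\nu(b<1/\tau)=O(\tau^{-1/\alpha})$, the bound on $\Pi$ shows that $F$ is integrable and that $P\to0$. By Eq. (21), $\tau G$ and $J$ are then integrable too, and

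$$
g(\omega)=\frac2\Omega\int_0^\infty w(\tau)\sin\Omega\tau\,d\tau. \tag{25}
$$

We shall prove that, for arbitrary channels,

$$
\begin{array}{lll}
\beta=1:&\quad g<0\ \text{somewhere if }\kappa<1,&\quad g>0\ \text{everywhere if }\kappa\ge3/2,\\
\beta=2:&\quad g<0\ \text{somewhere if }\kappa<1+p,&\quad g>0\ \text{everywhere if }\kappa\ge4.
\end{array} \tag{26}
$$

For $\kappa<1$, the negative covariance just found forces $g<0$ somewhere. For $\beta=2$, the functions $F$ and $G$ are nonincreasing, continuous and piecewise smooth, and $J$ jumps by $p$ at $\tau=1$. Integration by parts and the Riemann–Lebesgue lemma give $\Omega^2g/2=\kappa-1+p\cos\Omega+o(1)$ at large $\Omega$. This proves the first statement in each line.

The positivity statements use the functions

$$
s_k(\phi)=\phi\int_0^1(1-\mu)^k\sin\phi\mu\,d\mu\ \ge0,\qquad e_k=s_k-s_{k+1}, \tag{27}
$$

with $s_0=1-\cos\phi$, $s_1=1-\sin\phi/\phi$ and $s_2=1-2(1-\cos\phi)/\phi^2$. One has $e_0\ge0$ for $\phi\le\pi$ and $e_1\ge0$ for $\phi\le2\pi$. Also $e_2=2\phi^{-3}\{\phi(2+\cos\phi)-3\sin\phi\}>0$ for all $\phi>0$. As in Askey's criterion [18], $e_k>0$ for all $k\ge2$, because $(1-\mu)^k$ is a positive mixture of the functions $(u-\mu)_+^2$ with $u\le1$.

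Take $\beta=1$ and $\kappa\ge3/2$. Fix $(a,b)$ and put $\xi=1-b\tau$ and $\phi=\Omega/b$. Then $\Pi_T=\xi H(\xi)K(\xi)$, where

$$
H=\prod_c(1-T_c+T_c\xi)=p+p_1\xi+\cdots,\qquad p_1\ge\kappa p,
$$

and $K=K_0(1+\eta\xi+\cdots)$ collects the factors containing the $\lambda_j$. Both have nonnegative coefficients in $\xi$. Write $\Pi_T=\sum_kc_k\xi^k$ and $b^{-1}\Pi_T\sum_c'h(T_c)=\sum_kd_k\xi^k$.

By Eq. (20), all $d_k\ge0$. The $b$ term of the auxiliary channel contributes $HK$ to the second series. Coefficient by coefficient, the other $b$ terms contribute at most $\xi H'K$. The $a$ terms contribute at most $3\xi HK'$, since $a_j\le2$. Hence

$$
c_1=d_0=K_0p,\qquad c_2=K_0(p_1+p\eta),\qquad d_1\le K_0(2p_1+4p\eta).
$$

Now $\Omega^2g/4$ is the $\nu$ average of $(\kappa-1)\sum_kc_ks_k+\sum_kd_ke_k$. This expression strictly exceeds

$$
K_0p\big(\tfrac12s_1+e_0\big)+\tfrac12K_0(p_1+p\eta)s_2+d_1e_1, \tag{28}
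$$

and we show that (28) is nonnegative. For $\phi\le\pi$ every term is nonnegative. If $\phi>\pi$ and $e_1\ge0$, then $p_1\ge\frac32p$ shows that (28) is at least

$$
K_0p\big(\tfrac12s_1+e_0+\tfrac34s_2\big)\ \ge\ K_0p\Big(\frac14-\frac1{2\phi}\Big)\ \ge0 .
$$

If $e_1<0$, then $\phi>2\pi$, and we insert the upper bound on $d_1$. The coefficient of $K_0p\eta$ becomes

$$
\tfrac12s_2+4e_1\ \ge\ \phi^{-2}\Big(\tfrac12\phi^2+7-\sqrt{49+16\phi^2}\Big)\ \ge0 .
$$

The coefficient $\frac12s_2+2e_1$ of $K_0p_1$ is then nonnegative as well, so $p_1$ may be replaced by $\frac32p$. What remains is $K_0p$ times

$$
\tfrac12s_1+e_0+\tfrac34s_2+3e_1\ \ge\ \tfrac54-\sqrt{1+25/(4\phi^2)}\ >0 .
$$

This completes the case $\beta=1$.

Take $\beta=2$ and $\kappa\ge4$, and let $I=-\int_{b\tau<1}d\nu\,\partial_\tau\Pi_T$. Then $-F'\ge I$, and $G\le2I$ because $a_1\le1$. Since $G$ is nonincreasing and $J$ decreases for $\tau>1$, we have $-w'\ge(\kappa-3)I$ apart from the jump at $\tau=1$. For $\tau<1$,

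$$
-\partial_\tau\ln\Pi_T\ge\kappa/2,\qquad \Pi_T\ge\prod_c(1-T_c\tau)\ge p\,(1+\kappa(1-\tau)).
$$

Writing $\Omega^2g/2=-\int(1-\cos\Omega\tau)\,dw$, and noting that $I>0$ also for $\tau>1$, we obtain

$$
\frac{\Omega^2g}{2}>p\Big\{\int_0^1(10-8\tau)(1-\cos\Omega\tau)\,d\tau-(1-\cos\Omega)\Big\}. \tag{29}
$$

For $\Omega\le2\pi$ the braces are nonnegative, because $1-\cos\Omega\tau\ge\tau^2(1-\cos\Omega)$ and $\int_0^1(10-8\tau)\tau^2d\tau=\frac43$. For $\Omega>2\pi$ the integral equals $2s_1(\Omega)+4s_2(\Omega)>2$. This proves Eq. (26).

The gaps in Eq. (26) close in the limit of many weak channels at fixed $\kappa$. There $P=e^{-\kappa\tau}(1+\alpha-b_2(\tau))$, with $b_2$ the two-level form factor [4,5]. We find that

$$
g>0\ \text{everywhere}\iff
\begin{cases}\kappa\ge1,&\beta=1,\\ \kappa\ge1+e^{-\kappa},\ \text{that is, }\kappa\ge1.278\ldots,&\beta=2.\end{cases} \tag{30}
$$

For $\beta=2$ we have $g=2\,\mathrm{Re}\{s^{-1}+(1-e^{-s})s^{-2}\}$ with $s=\kappa-i\Omega$. Sufficiency follows from

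$$
\tfrac12|s|^4g\ \ge\ (\kappa-1-e^{-\kappa})\Omega^2+\kappa^2(\kappa+1-e^{-\kappa}),
$$

and necessity from $\Omega^2g/2=\kappa-1+e^{-\kappa}\cos\Omega+o(1)$.

For $\beta=1$, necessity follows from Eq. (24) as before. For sufficiency we may take $\kappa=1$, since further damping convolves $g$ with a Lorentzian. Then $w=e^{-\tau}(3-b_2+b_2')$. The factor $e^{-\tau}$ preserves positivity of a sine transform, as it acts on $\Omega,\Omega'>0$ through the positive kernel $\pi^{-1}\{(1+(\Omega-\Omega')^2)^{-1}-(1+(\Omega+\Omega')^2)^{-1}\}$. It is therefore enough to consider, in the Abel sense,

$$
\Omega\int_0^\infty(3-b_2+b_2')\sin\Omega\tau\,d\tau=\frac1\Omega\int_0^\infty b_2''\sin\Omega\tau\,d\tau+2\,(1-X^2Y_2), \tag{31}
$$

where $X=\pi\omega$ and $Y_2$ is the two-level cluster function [19].

The function $b_2''$ equals $2/(1+2\tau)+2/(1+2\tau)^2$ for $\tau<1$ and $8/(4\tau^2-1)^2$ for $\tau>1$. It is decreasing, so the first term in Eq. (31) is positive. For the second we use [19]

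$$
X^2Y_2=\sin^2X+(X\cos X-\sin X)\int_X^\infty\frac{\sin u}{u}\,du,
$$

together with $\int_X^\infty u^{-1}\sin u\,du=\int_0^\infty e^{-Xu}(\cos X+u\sin X)(1+u^2)^{-1}du$. Let $I_k=2\int_0^\infty u^ke^{-Xu}(1+u^2)^{-2}du$. Integration by parts gives

$$
1-X^2Y_2=I_1\cos^2X+I_2\sin X\cos X+\tfrac12(I_1+I_3)\sin^2X .
$$

This quadratic form is positive because $I_2^2\le I_1I_3$, which completes the proof of Eq. (30).

In conclusion, the correlation hole in the survival probability closes at a finite coupling, which we have found exactly for every dimension and every set of channels. In the universal limit it closes at $\sum_cT_c=1$, with or without time-reversal symmetry. For weak channels this corresponds to a mean resonance width of only $1/2\pi$ of the level spacing. A spectrum of well-separated resonances can therefore show no recovery even though the dynamics is fully chaotic.

For many weak channels, Eq. (30) makes precise the observation of Ref. [4] that the dip of $g(\omega)$ is lost sooner when time reversal is conserved. For finite $T_c$ we have not decided the pointwise sign of $g$ in the ranges $1\le\kappa<3/2$ ($\beta=1$) and $1+p\le\kappa<4$ ($\beta=2$). The criteria for the survival probability and for adjacent yields have no such gap.
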